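\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\id}{\mathrm{id}}

\title[(Co)homology of partial crossed products]{A short proof of the spectral sequences for the (co)homology of partial crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda=A\ast_\Theta G$ be the crossed product by a unital twisted partial action of a group $G$ on an algebra $A$. For scalar twists, Dokuchaev and Jerez constructed spectral sequences which lead from the partial (co)homology of $G$ and the Hochschild (co)homology of $A$ to the Hochschild (co)homology of $\Lambda$. We give a short self-contained proof of their theorem, valid for any twist. We observe that the standard complex for the partial homology of $G$ with coefficients in $\Lambda\otimes_A\Lambda$ is a cone, whose apex is the identity of $G$. It is therefore a bimodule resolution of $\Lambda$, and this one resolution yields both spectral sequences.
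\end{abstract}

\maketitle

\section{Introduction}

The partial representations of a group $G$ over a field $\kappa$ are the modules over the partial group algebra $R=\kappa_{par}G$ of \cite{DEP}. A commutative subalgebra $B\subseteq R$ takes the place of the trivial module, and gives rise to the partial cohomology \cite{AAR} and the partial homology \cite{ADK} of $G$. One purpose of these theories is to extend to partial actions the spectral sequences known for the Hochschild (co)homology of strongly graded algebras \cite{L} and of Hopf Galois extensions \cite{S}.

Alvares, Alves and Redondo \cite{AAR} did this for the cohomology of a partial skew group algebra. Dokuchaev and Jerez \cite[Theorems 5.24 and 6.5]{DJ} treated the crossed product $\Lambda=A\ast_{\theta,\sigma}G$ by a unital partial action with a scalar twist $\sigma$. For every $\Lambda$-bimodule $M$ they obtained spectral sequences
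\begin{align}
E^2_{p,q}=H_p^{par}(G,H_q(A,M))&\Rightarrow H_{p+q}(\Lambda,M),\label{eq:hom}\\
E_2^{p,q}=H^p_{par}(G,H^q(A,M))&\Rightarrow H^{p+q}(\Lambda,M).\label{eq:cohom}
\end{align}
There are versions for partial actions of cocommutative Hopf algebras \cite{DJ2} and for actions of inverse monoids \cite{DKS2}. Jerez \cite{J} extended \eqref{eq:hom} and \eqref{eq:cohom} to epsilon-strongly graded algebras, and thereby to arbitrary twists.

The proofs in \cite{AAR}, \cite{DJ} and \cite{J} share four steps. First, $X\otimes_B\Lambda$ is made into a $\Lambda$-bimodule for each $R$-module $X$. Second, one establishes an isomorphism of bifunctors
\[
X\otimes_R(A\otimes_{A^e}M)\cong(X\otimes_B\Lambda)\otimes_{\Lambda^e}M,
\]
or its counterpart for $\Hom$. Third, an acyclicity statement is derived from a flatness or projectivity property over $B$. Fourth, Grothendieck's theorem on composite functors is applied. In \cite{DJ} these steps are carried out over a twisted partial group algebra and are followed by a change of rings. The simplest proof known to us is that of \cite[Section 2]{J}. It dispenses with the twisted algebra but keeps the four steps. It also needs one partial representation, one isomorphism of bifunctors and one acyclicity statement for homology, and another of each for cohomology.

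Our purpose is to prove \eqref{eq:hom} and \eqref{eq:cohom} without these steps. We use instead the complex
\begin{equation}\label{eq:cone}
\cdots\longrightarrow\bigoplus_{h_0,h_1\in G}1_{h_0}1_{h_1}\Lambda\longrightarrow\bigoplus_{h_0\in G}1_{h_0}\Lambda\longrightarrow\Lambda\longrightarrow0,
\end{equation}
in which the $1_h$ are the idempotents of the partial action and the differential is the alternating sum of the omissions of one index. It is exact because the identity of $G$ can always be inserted as a new index.

In Section~\ref{sec:complex} we record this contraction in a general form (Lemma~\ref{lem:cone}), and note that it also proves the exactness of the standard resolution of $B$. In Section~\ref{sec:resolution} we recognize \eqref{eq:cone} as the standard complex of $G$ with coefficients in $\Lambda\otimes_A\Lambda$. The spectral sequences then come from two double complexes built on \eqref{eq:cone}: the homological one in Section~\ref{sec:hom} (Theorem~\ref{thm:hom}), and the cohomological one in Section~\ref{sec:cohom} (Theorem~\ref{thm:cohom}). No result of \cite{DJ} or \cite{J} is used.

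The theorems are not new, and the ingredients of the proof have antecedents. The contraction is the classical one for the homogeneous bar resolution of a group. Up to a change of variables, the resolution of $B$ is that of Dokuchaev, Khrypchenko and Sim\'on \cite{DKS}. Formula \eqref{eq:action} imitates the multiplication in the Birget--Rhodes expansion of $G$ (see \cite{KL}). For strongly graded algebras, our description of $\Lambda\otimes_A\Lambda$ is the Galois isomorphism \cite{U} on which \cite{S} rests, and double complexes of this Cartan--Leray type appear for global crossed products in \cite{GG}. Finally, \eqref{eq:cone} is isomorphic to one of the complexes $Q_\bullet\otimes_B\Lambda$ that occur in the acyclicity argument of \cite{J}, although we shall form no tensor product over $B$.

Throughout, algebras are associative and unital over $\kappa$, and the identity of $G$ is written $1$. Bimodules over an algebra $S$ are viewed as left or as right modules over $S^e=S\otimes_\kappa S^{op}$ in the usual way, so that $H_n(S,M)=\Tor_n^{S^e}(S,M)$ and $H^n(S,M)=\Ext^n_{S^e}(S,M)$.

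\section{The partial group algebra and its standard complex}\label{sec:complex}

The algebra $R=\kappa_{par}G$ has generators $[g]$, $g\in G$, and relations
\begin{equation}\label{eq:relations}
[1]=1,\qquad [g^{-1}][g][k]=[g^{-1}][gk],\qquad [g][k][k^{-1}]=[gk][k^{-1}].
\end{equation}
We recall their elementary consequences (see \cite[Chapter 9]{E}). The elements $e_g=[g][g^{-1}]$ are commuting idempotents, and
\begin{equation}\label{eq:rules}
e_g[g]=[g],\qquad [g][h]=e_g[gh],\qquad e_h[g]=[g]e_{g^{-1}h}.
\end{equation}
The subalgebra $B$ generated by the $e_g$ is a left $R$-module under $[g]\cdot b=[g]b[g^{-1}]$, and the elements of $B$ act on it by multiplication. We turn left $R$-modules into right ones, and conversely, by means of the anti-automorphism $[g]\mapsto[g^{-1}]$. The \textbf{partial homology} and \textbf{partial cohomology} of $G$ with coefficients in an $R$-module $X$ are
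\[
H_p^{par}(G,X)=\Tor^R_p(B,X)\cong\Tor^R_p(X,B),\qquad H^p_{par}(G,X)=\Ext_R^p(B,X).
\]

\begin{definition}\label{def:complex}
The \textbf{standard complex} of a right $R$-module $X$ has the terms
\[
C_0(X)=X,\qquad C_p(X)=\bigoplus_{g_1,\dots,g_p\in G}Xe_{g_1}\cdots e_{g_p}\quad(p\geq1).
\]
We write $(x;g_1,\dots,g_p)$ for the element $x$ of the summand indexed by $g_1,\dots,g_p$, and put
\begin{align*}
\partial(x;g_1,\dots,g_p)={}&(x[g_1];g_1^{-1}g_2,\dots,g_1^{-1}g_p)\\
&+\sum_{i=1}^p(-1)^i(x;g_1,\dots,\widehat{g_i},\dots,g_p).
\end{align*}
\end{definition}

The first term lies in the indicated summand by the last rule in \eqref{eq:rules}. Since $Xe\cong X\otimes_RRe$ for any idempotent $e\in R$, each functor $C_p$ is exact and
\begin{equation}\label{eq:tensor}
C_\bullet(X)\cong X\otimes_RC_\bullet(R),
\end{equation}
naturally in $X$ and compatibly with $\partial$. In particular, the equality $\partial^2=0$ will follow from the case $X=R$, which is part of Corollary~\ref{cor:B}.

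\begin{lemma}\label{lem:cone}
Let $V$ be a vector space with commuting idempotent operators $\varepsilon_h$, $h\in G$, such that $\varepsilon_1=\id$. Put $\widetilde V=\bigoplus_{h\in G}\varepsilon_hV$, and write $\langle h;v\rangle$ for the element $v$ of the summand $\varepsilon_hV$. Then
\begin{equation}\label{eq:action}
\langle h;v\rangle[g]=\langle hg;\varepsilon_{hg}v\rangle
\end{equation}
makes $\widetilde V$ a right $R$-module, and $C_\bullet(\widetilde V)\to V\to0$, with the augmentation $\langle h;v\rangle\mapsto v$, is an exact complex.
\end{lemma}

\begin{proof}
Let $v\in\varepsilon_hV$. Then $[1]$ fixes $\langle h;v\rangle$. Both sides of the second relation in \eqref{eq:relations} send $\langle h;v\rangle$ to $\langle hk;\varepsilon_{hg^{-1}}\varepsilon_{hk}v\rangle$, and both sides of the third send it to $\langle hg;\varepsilon_{hg}\varepsilon_{hgk}v\rangle$. Thus $\widetilde V$ is a right $R$-module.

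We have $\langle h;v\rangle e_g=\langle h;\varepsilon_{hg}v\rangle$. Hence, if we rename $(\langle h;v\rangle;g_1,\dots,g_p)$ as $\langle h,hg_1,\dots,hg_p;v\rangle$, Definition~\ref{def:complex} becomes
\begin{gather*}
C_p(\widetilde V)=\bigoplus_{h_0,\dots,h_p\in G}\varepsilon_{h_0}\cdots\varepsilon_{h_p}V,\\
\partial\langle h_0,\dots,h_p;v\rangle=\sum_{i=0}^p(-1)^i\langle h_0,\dots,\widehat{h_i},\dots,h_p;v\rangle.
\end{gather*}
These formulas include the augmentation if $V$ is placed in degree $-1$ and indexed by the empty tuple. As $\partial$ is the simplicial boundary, $\partial^2=0$. Since $\varepsilon_1=\id$, we may define
\[
s\langle h_0,\dots,h_p;v\rangle=\langle1,h_0,\dots,h_p;v\rangle\qquad(p\geq-1),
\]
and then $\partial s+s\partial=\id$.
\end{proof}

\begin{corollary}[cf.\ \cite{DKS}]\label{cor:B}
The complex $C_\bullet(R)$ is a projective resolution of the left $R$-module $B$. Consequently, $H_p^{par}(G,X)\cong H_p(C_\bullet(X))$ for every right $R$-module $X$.
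\end{corollary}

\begin{proof}
Take $V=B$, and let $\varepsilon_h$ be multiplication by $e_h$. The relations \eqref{eq:relations} are homogeneous for $\deg[g]=g$, so $R$ is $G$-graded, and by \eqref{eq:rules} its component of degree $h$ is $(e_hB)[h]$. For $b\in e_hB$ we have
\[
b[h][h^{-1}]=b\qquad\text{and}\qquad b[h][g]=(e_{hg}b)[hg].
\]
Therefore $\langle h;b\rangle\mapsto b[h]$ is an isomorphism of right modules $\widetilde B\to R$. It turns the augmentation into the left $R$-linear map $r\mapsto r\cdot1_B$. By Lemma~\ref{lem:cone}, $C_\bullet(R)\to B\to0$ is exact. Its differentials are left $R$-linear, and each $C_p(R)$ is a direct sum of modules $Re$ with $e$ idempotent. The last assertion follows from \eqref{eq:tensor}.
\end{proof}

\section{A bimodule resolution of a partial crossed product}\label{sec:resolution}

We fix a \textbf{unital twisted partial action} $\Theta$ of $G$ on an algebra $A$. It consists of ideals $D_g=1_gA$ generated by central idempotents, isomorphisms $\theta_g\colon D_{g^{-1}}\to D_g$, and invertible elements $\varsigma_{g,h}$ of the algebras $D_gD_{gh}$, subject to
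\begin{gather*}
1_1=1_A,\qquad\theta_1=\id,\qquad\varsigma_{1,g}=\varsigma_{g,1}=1_g,\qquad\theta_g(1_{g^{-1}}1_h)=1_g1_{gh},\\
\theta_g\theta_h(a)=\varsigma_{g,h}\theta_{gh}(a)\varsigma_{g,h}^{-1},\qquad
\theta_g(1_{g^{-1}}\varsigma_{h,k})\varsigma_{g,hk}=\varsigma_{g,h}\varsigma_{gh,k},
\end{gather*}
where $a\in D_{h^{-1}}D_{(gh)^{-1}}$. The \textbf{crossed product} $\Lambda=A\ast_\Theta G$ is the associative $G$-graded algebra \cite{DES} with components $\Lambda_g=D_g\delta_g$ and product
\[
(a\delta_g)(b\delta_h)=a\,\theta_g(1_{g^{-1}}b)\,\varsigma_{g,h}\,\delta_{gh}.
\]
The algebras $A\ast_{\theta,\sigma}G$ of \cite{DJ} are those with a scalar twist, that is, with $\varsigma_{g,h}=\sigma(g,h)1_g1_{gh}$ and $\sigma(g,h)\in\kappa$.

We identify $A$ with $\Lambda_1$, and put $u_g=\varsigma_{g,g^{-1}}^{-1}\delta_g\in\Lambda_g$ and $v_g=1_{g^{-1}}\delta_{g^{-1}}\in\Lambda_{g^{-1}}$. All that we need from the formula for the product is
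\begin{equation}\label{eq:two}
u_gv_g=1_g,\qquad z1_h=1_{gh}z\quad(z\in\Lambda_g).
\end{equation}
Taking $h=1$ and $h=g^{-1}$ gives $1_gz=z=z1_{g^{-1}}$ for $z\in\Lambda_g$.

Consider the $\Lambda$-bimodule $T=\Lambda\otimes_A\Lambda$ and the multiplication map $\mu\colon T\to\Lambda$. Let $\widetilde\Lambda=\bigoplus_h1_h\Lambda$ be the right $R$-module given by Lemma~\ref{lem:cone} when $V=\Lambda$ and $\varepsilon_h$ is left multiplication by $1_h$.

\begin{proposition}\label{prop:T}
The map $T\to\widetilde\Lambda$ given by $z\otimes y\mapsto\langle h;zy\rangle$, for $z\in\Lambda_h$ and $y\in\Lambda$, is bijective. The resulting right action of $R$ on $T$ is by bimodule endomorphisms, and
\[
\cdots\longrightarrow C_1(T)\longrightarrow C_0(T)\overset{\mu}{\longrightarrow}\Lambda\longrightarrow0
\]
is an exact complex of $\Lambda$-bimodules.
\end{proposition}

\begin{proof}
The map $\mu\colon\Lambda_h\otimes_A\Lambda\to1_h\Lambda$ has the inverse $x\mapsto u_h\otimes v_hx$. Indeed, $u_hv_hx=x$ for $x\in1_h\Lambda$, while for $z\in\Lambda_h$ we have $v_hz\in A$, so that $u_h\otimes v_hzy=u_hv_hz\otimes y=z\otimes y$. Summing over $h$, we identify $T$ with $\widetilde\Lambda$, and $\mu$ with the augmentation.

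The bimodule structure now reads $z\langle h;x\rangle y=\langle kh;zxy\rangle$ for $z\in\Lambda_k$ and $y\in\Lambda$. It commutes with \eqref{eq:action}, since $z1_{hg}=1_{khg}z$. Hence $C_\bullet(T)\to\Lambda\to0$ consists of bimodules and bimodule maps, and it is exact by Lemma~\ref{lem:cone}.
\end{proof}

This is the complex \eqref{eq:cone}. \textbf{From now on} $M$ is a $\Lambda$-bimodule, $P_\bullet\to M$ is a projective resolution and $M\to I^\bullet$ is an injective resolution, both over $\Lambda^e$. The next fact is the usual Shapiro lemma.

\begin{lemma}\label{lem:shapiro}
For all $q\geq0$,
\[
H_q(A,M)\cong H_q(T\otimes_{\Lambda^e}P_\bullet),\qquad H^q(A,M)\cong H^q(\Hom_{\Lambda^e}(T,I^\bullet)).
\]
\end{lemma}

\begin{proof}
As $T$ is the $\Lambda$-bimodule induced from the $A$-bimodule $A$, we have
\[
T\otimes_{\Lambda^e}N\cong A\otimes_{A^e}N,\qquad\Hom_{\Lambda^e}(T,N)\cong\Hom_{A^e}(A,N),
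\]
naturally in the $\Lambda$-bimodule $N$. The equalities $z=u_g(v_gz)=(zu_{g^{-1}})v_{g^{-1}}$, for $z\in\Lambda_g$, provide dual bases for $\Lambda_g$ as a right and as a left $A$-module. So $\Lambda$ is projective over $A$ on both sides, and hence $\Lambda^e$ is projective over $A^e$ on both sides. Restriction to $A^e$ therefore preserves projectives. It also preserves injectives, because its left adjoint $\Lambda^e\otimes_{A^e}-$ is exact. Thus $P_\bullet$ and $I^\bullet$ remain a projective and an injective resolution of $M$ over $A^e$.
\end{proof}

Through Lemma~\ref{lem:shapiro}, the action of $R$ on $T$ makes $H_q(A,M)$ and $H^q(A,M)$ into $R$-modules.

\begin{remark}\label{rem:same}
For a scalar twist these are the module structures of \cite{DJ}. There, as here, they are induced through resolutions over $\Lambda^e$ from natural actions on $H_0(A,N)=N/[A,N]$ and on $H^0(A,N)\subseteq N$, so it suffices to compare the latter. The isomorphisms in the proof above are $(x\otimes y)\otimes n\mapsto ynx+[A,N]$ and $f\mapsto f(1\otimes1)$. Moreover,
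\[
(1\otimes1)[g]=\langle g;1_g\rangle=u_g\otimes v_g.
\]
Hence $[g]$ acts from the left by $n\mapsto v_{g^{-1}}nu_{g^{-1}}$ on $H_0(A,N)$, and by $n\mapsto u_gnv_g$ on $H^0(A,N)$. Both maps vanish if $1_g=0$. Otherwise the cocycle identity for $(g,g^{-1},g)$ gives $\sigma(g,g^{-1})=\sigma(g^{-1},g)$, and both maps are given by
\[
n\longmapsto\sigma(g,g^{-1})^{-1}\,(1_g\delta_g)\,n\,(1_{g^{-1}}\delta_{g^{-1}}).
\]
This is the action of \cite[Sections 5 and 6]{DJ}. It is not affected by the rescaling of the $\delta_g$ with which $\sigma$ is normalized there.
\end{remark}

\section{Homological spectral sequence}\label{sec:hom}

We use the following standard fact \cite[Section 5.6]{W}. A double chain or cochain complex concentrated in degrees $p,q\geq0$ has two spectral sequences converging to the (co)homology of its total complex. Their second pages are obtained by taking (co)homology first in one direction and then in the other.

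\begin{theorem}\label{thm:hom}
Let $\Theta$ be a unital twisted partial action of a group $G$ on a $\kappa$-algebra $A$. Every $A\ast_\Theta G$-bimodule $M$ gives rise to a first quadrant spectral sequence
\[
E^2_{p,q}=H_p^{par}(G,H_q(A,M))\Rightarrow H_{p+q}(A\ast_\Theta G,M).
\]
\end{theorem}

\begin{proof}
Consider the double complex
\[
C_p(T)\otimes_{\Lambda^e}P_q\cong C_p(T\otimes_{\Lambda^e}P_q).
\]
Since $P_q$ is projective, Proposition~\ref{prop:T} shows that its homology in the direction of $p$ is $\Lambda\otimes_{\Lambda^e}P_q$, concentrated in $p=0$. The total homology is therefore $H_\bullet(\Lambda,M)$. Since $C_p$ is exact, Lemma~\ref{lem:shapiro} shows that the homology in the direction of $q$ is $E^1_{p,q}=C_p(H_q(A,M))$, with $d^1=\partial$. By Corollary~\ref{cor:B}, $E^2_{p,q}=H_p^{par}(G,H_q(A,M))$.
\end{proof}

\section{Cohomological spectral sequence}\label{sec:cohom}

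The same resolution serves for cohomology. The spectral sequence below is concentrated in degrees $p,q\geq0$, which in the convention of \cite{DJ} is called the third quadrant.

\begin{theorem}\label{thm:cohom}
Under the hypotheses of Theorem~\ref{thm:hom} there is a cohomological spectral sequence
\[
E_2^{p,q}=H^p_{par}(G,H^q(A,M))\Rightarrow H^{p+q}(A\ast_\Theta G,M).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:tensor} and the tensor-hom adjunction, there is an isomorphism of double complexes
\[
\Hom_{\Lambda^e}(C_p(T),I^q)\cong\Hom_R\bigl(C_p(R),\Hom_{\Lambda^e}(T,I^q)\bigr).
\]
Since $I^q$ is injective, Proposition~\ref{prop:T} shows that the cohomology in the direction of $p$ is $\Hom_{\Lambda^e}(\Lambda,I^q)$, concentrated in $p=0$. The total cohomology is therefore $H^\bullet(\Lambda,M)$. Since $C_p(R)$ is projective, Lemma~\ref{lem:shapiro} shows that the cohomology in the direction of $q$ is $E_1^{p,q}=\Hom_R(C_p(R),H^q(A,M))$. By Corollary~\ref{cor:B}, $E_2^{p,q}=H^p_{par}(G,H^q(A,M))$.
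\end{proof}

\begin{remark}
The argument also proves the more general theorems of \cite[Section 2]{J}. Let $\Lambda$ be epsilon-strongly graded \cite{NOP}, with $A=\Lambda_1$. Then there are central idempotents $1_g\in\Lambda_g\Lambda_{g^{-1}}$ of $A$ such that $1_gz=z=z1_{g^{-1}}$ for $z\in\Lambda_g$. The elements $z1_h$ and $1_{gh}z$ lie in $\Lambda_{gh}\Lambda_{h^{-1}}$, so both equal $1_{gh}z1_h$. Thus \eqref{eq:two} holds with $u_gv_g$ replaced by a finite sum $\sum_iu_{g,i}v_{g,i}$, and the only change is to insert this summation in the proofs of Proposition~\ref{prop:T} and Lemma~\ref{lem:shapiro}. Furthermore, with Hochschild (co)homology defined by $\Tor$ and $\Ext$ over the enveloping algebra, the proofs remain valid when $\kappa$ is any commutative ring.
\end{remark}

\end{document}
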